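\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{crl}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{rque}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\G{\mathbb{G}}
\newcommand\HH{\mathbb{H}}
\newcommand\LL{\mathbb{L}}
\newcommand\NN{\mathbb{N}}
\newcommand\A{\mathbb{A}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\title[The classification problem for simple compact quantum groups]{The classification problem for simple compact quantum groups is wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

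\begin{abstract}
We give a negative solution to Wang's problem of classifying the simple compact quantum groups. To every compact matrix quantum group $\G$ we attach an absolutely simple one, $\Sigma(\G)$, from which $\G$ can be recovered up to isomorphism. Classifying the simple objects thus amounts to classifying all compact matrix quantum groups. We also construct continuum many coamenable simple compact quantum groups with pairwise different fusion rules. As applications, we show that simple compact quantum groups have no complete real-valued Borel invariant, even in the coamenable Kac case, and that their isomorphism problem is algorithmically undecidable.
\end{abstract}

\maketitle

\section*{Introduction}

The compact simple Lie groups form a short list, from which all connected compact Lie groups are assembled with the help of tori. Woronowicz's compact matrix quantum groups \cite{Wor87} generalize compact Lie groups, but they also include the duals of all finitely generated groups, so they cannot be listed. One may still hope for a classification of their simple members, provided that the definition of simplicity keeps the discrete groups out.

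Such a definition was given by Wang in \cite{Wan09}. A compact matrix quantum group is \emph{simple} if it is connected, has no non-trivial connected normal quantum subgroup, and has no non-trivial one-dimensional representation. The last condition excludes the duals of discrete groups, and also all quantum groups having such a dual as a quotient. A simple quantum group is \emph{absolutely simple} if it has no non-trivial normal quantum subgroup at all. Wang proved the simplicity of the standard deformations of compact simple Lie groups, of the free orthogonal quantum groups, and of the quantum permutation groups $S_N^+$, $N\ge4$. He raised the problem of classifying the simple compact quantum groups up to isomorphism, see \cite{Wan09} and the survey \cite{Wan12}.

The examples of \cite{Wan09} are \emph{almost classical}: they have the fusion rules of a compact group. Chirvasitu showed in \cite{Chi12} that this is not a general fact, by proving that the quotient of a free unitary quantum group by its centre is simple. In \cite{Chi14}, which is the work closest to ours, he proved more generally that the quotient by the centre has no non-trivial normal quantum subgroup for quantum groups with a free fusion semiring, and for most free products. These theorems are a large source of examples, all of a free nature. On the coamenable side, the examples that we know from the literature are deformations or twists of compact Lie groups.

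In this article we determine how hard Wang's problem is. We prove in Theorem \ref{main} that there is an explicit construction $\G\mapsto\Sigma(\G)$, from compact matrix quantum groups to absolutely simple compact quantum groups, such that
\[
\Sigma(\G)\simeq\Sigma(\G')\iff\G\simeq\G'.
\]
Hence restricting to the simple objects does not make the classification any easier. The construction uses Bichon's free wreath product twice. In between, we remove the centre by passing to a larger quantum group rather than to a quotient, which keeps finite generation and loses no information.

One could then suspect that freeness is to blame, and that a classification exists under a coamenability assumption. This is not so. In Theorem \ref{coam} we attach to each non-trivial finitely generated group $\Gamma$ a compact matrix quantum group $\A(\Gamma)$ whose fusion rules determine $\Gamma$. It is coamenable when $\Gamma$ is amenable, and it is simple exactly when $\Gamma$ has no non-trivial torsion-free quotient.

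Our results concern the classification problem in its general form. They leave open two restricted versions:
\begin{enumerate}
\item[$\bullet$] Is a compact quantum group which is both coamenable and \emph{absolutely} simple necessarily almost classical? The quantum groups $\A(\Gamma)$ have centre $\widehat\Gamma$.
\item[$\bullet$] Can one classify the simple compact quantum groups with Wang's property F, that is, those whose quotients all come from normal quantum subgroups?
\end{enumerate}

The first section fixes the terminology and states the known results on free products and free wreath products that we need. The second section contains the construction of $\Sigma(\G)$, and the third one that of $\A(\Gamma)$. In the fourth section we draw the following consequences:
\begin{enumerate}
\item[$\bullet$] Every countable Borel equivalence relation is Borel reducible to the isomorphism of absolutely simple compact quantum groups of Kac type.
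\item[$\bullet$] Coamenable simple compact quantum groups of Kac type cannot be classified by real-valued Borel invariants, whether up to isomorphism, up to monoidal equivalence, or up to isomorphism of fusion rules.
\item[$\bullet$] No algorithm decides whether two finitely presented absolutely simple compact quantum groups are isomorphic.
\end{enumerate}

\section{Preliminaries}

\subsection{Compact quantum groups and their subgroups}
We refer to \cite{NT13} for the general theory. A compact quantum group $\G$ is given by a Hopf $*$-algebra $(\Pol(\G),\Delta,\epsilon,\kappa)$ spanned by the coefficients of finite-dimensional unitary corepresentations, which we call the representations of $\G$. Isomorphisms are isomorphisms of Hopf $*$-algebras. The Haar state $h_\G$ is faithful on $\Pol(\G)$, and a representation $u$ is determined up to equivalence by its character $\chi(u)$. We say that $\G$ is a \emph{matrix} quantum group if $\Pol(\G)$ is finitely generated, that it is of \emph{Kac type} if $\kappa^2=\id$, and that it is \emph{coamenable} if $\epsilon$ is bounded for the reduced $C^*$-norm. The dual $\widehat\Gamma$ of a discrete group is given by $\Pol(\widehat\Gamma)=\C\Gamma$.

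We write $\Irr(\G)$ for the set of classes of irreducible representations, $\one$ for the trivial one, $\bar x$ for the conjugate of $x$, and $x\subset u$ when $x$ is equivalent to a subrepresentation of $u$. A subset $D\subset\Irr(\G)$ is \emph{closed} if it contains $\one$, is stable under conjugation, and contains the irreducible components of $x\otimes y$ for all $x,y\in D$. The coefficients of its elements then span a Hopf $*$-subalgebra $\Pol(D)$. We call $D$ non-trivial if $D\ne\{\one\}$. Note that $\G$ is a matrix quantum group if and only if $\Irr(\G)$ is generated, as a closed set, by finitely many elements.

A \emph{subgroup} $\NN\subset\G$ is given by a surjective morphism of Hopf $*$-algebras $\pi:\Pol(\G)\to\Pol(\NN)$. It is \emph{proper} if $\pi$ is not injective. Applying $\pi$ to a representation $u$ gives its restriction $u|_\NN$.

\begin{nota}
For a subgroup $\NN\subset\G$, let $m_\NN(u)$ be the multiplicity of the trivial representation in $u|_\NN$, so that $m_\NN(u\otimes\bar u)=\dim\End(u|_\NN)$. We consider the closed set
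\[
\NN^\perp=\{x\in\Irr(\G): m_\NN(x)=\dim x\}.
\]
Conversely, if $D$ is closed, then $\Pol(D)\cap\ker\epsilon$ generates a Hopf $*$-ideal of $\Pol(\G)$. We denote by $\G_D$ the subgroup obtained by dividing by this ideal.
\end{nota}

\subsection{Normal subgroups, centre and simplicity}

\begin{defi}(\cite{Wan09})
Let $\G$ be a compact quantum group.
\begin{enumerate}
\item A subgroup $\NN$ is normal if every $x\in\Irr(\G)$ with $m_\NN(x)>0$ belongs to $\NN^\perp$.
\item $\G$ is connected if every non-trivial closed subset of $\Irr(\G)$ is infinite.
\item $\G$ is simple if it is a connected matrix quantum group, $\one$ is its only one-dimensional representation, and the trivial group is its only proper connected normal subgroup.
\item $\G$ is absolutely simple if, moreover, the trivial group is its only proper normal subgroup.
\end{enumerate}
\end{defi}

A \emph{grading} of $\G$ by a group $\Lambda$ is a map $d:\Irr(\G)\to\Lambda$ such that $d(z)=d(x)d(y)$ whenever $z\subset x\otimes y$. Its image is a subgroup of $\Lambda$, and the preimage of the neutral element is closed. There is a universal grading. It maps $\Irr(\G)$ onto a group $U(\G)$, called the \emph{chain group}, which only depends on the fusion rules.

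A surjective grading $d$ makes $\widehat\Lambda$ a normal subgroup of $\G$, by sending the coefficient $x_{ij}$ of $x\in\Irr(\G)$ to $\delta_{ij}d(x)$. The subgroups of this form are called \emph{central}, and the dual of $U(\G)$ is the \emph{centre} of $\G$, see \cite{Mug04}, \cite{Chi14}. The following facts are standard, and we include the proofs.

\begin{lem}\label{basic}
Let $\NN$ be a normal subgroup of $\G$.
\begin{enumerate}
\item If $\NN$ is proper, then $\NN^\perp$ is non-trivial.
\item Let $F$ generate $\Irr(\G)$. If the components of $x\otimes\bar x$ lie in $\NN^\perp$ for all $x\in F$, then $\NN$ is central.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\NN^\perp=\{\one\}$, then $m_\NN(x)=0$ for all $x\ne\one$ by normality. This means that $h_\NN\circ\pi=h_\G$. As $h_\G$ is faithful, $\pi$ is injective.

(2) For $x\in F$ we have $\dim\End(x|_\NN)=(\dim x)^2$. Hence $\pi(x_{ij})=\delta_{ij}d(x)$ for a group-like element $d(x)$ of $\Pol(\NN)$. This property passes to conjugates, tensor products and subrepresentations, so it holds for all $x\in\Irr(\G)$. The map $d$ is a grading whose values span $\Pol(\NN)$, and distinct group-like elements are linearly independent.
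\end{proof}

\begin{lem}\label{criterion}
Let $\G$ be a non-trivial connected matrix quantum group whose only one-dimensional representation is $\one$. Assume that all its proper normal subgroups are central. Then $\G$ is simple if and only if $U(\G)$ has no non-trivial torsion-free quotient. It is absolutely simple if and only if $U(\G)$ is trivial.
\end{lem}
\begin{proof}
Since $\G$ is not a group dual, its central subgroups are proper. The proper normal subgroups are therefore exactly the duals of the quotients $\Lambda$ of $U(\G)$. Finally, $\widehat\Lambda$ is connected if and only if $\Lambda$ is torsion-free.
\end{proof}

\subsection{Free products and free wreath products}
We fix an integer $N\ge4$ for the whole article. Let $\G^{*N}$ be the free product of $N$ copies of $\G$, and let $\nu_1,\dots,\nu_N$ be the canonical embeddings of Hopf $*$-algebras of $\Pol(\G)$ into $\Pol(\G^{*N})=\Pol(\G)^{*N}$. We write $\alpha^{(i)}$ for the image of $\alpha\in\Irr(\G)$ under $\nu_i$.

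\begin{thm}\label{free}(\cite{Wan95a})
The representations $\alpha_1^{(i_1)}\otimes\dots\otimes\alpha_k^{(i_k)}$, where $k\ge0$, the $\alpha_l$ are non-trivial and $i_l\ne i_{l+1}$, form a complete family of pairwise inequivalent irreducible representations of $\G^{*N}$.
\end{thm}

Recall that $\Pol(S_N^+)$ is the universal $*$-algebra generated by the entries of an $N\times N$ matrix $v=(v_{ij})$ whose rows and columns are partitions of unity by orthogonal projections.

\begin{defi}(\cite{Bic04})
The free wreath product $W(\G)=\G\wr_*S_N^+$ is given by the quotient of $\Pol(\G)^{*N}*\Pol(S_N^+)$ by the relations $\nu_i(p)v_{ij}=v_{ij}\nu_i(p)$, with the coproduct
\[
\Delta(v_{ij})=\sum_kv_{ik}\otimes v_{kj},\qquad \Delta(\nu_i(p))=\sum_k\nu_i(p_{(1)})v_{ik}\otimes\nu_k(p_{(2)}).
\]
\end{defi}

If $\G$ is a matrix quantum group, so is $W(\G)$. The same holds for the Kac property, because $\kappa(\nu_i(p)v_{ij})=\nu_j(\kappa(p))v_{ji}$. Setting $v_{ij}=\delta_{ij}$, and then identifying the $N$ copies of $\Pol(\G)$, gives subgroups $\G\subset\G^{*N}\subset W(\G)$.

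Each $\alpha\in\Irr(\G)$ yields a representation $a(\alpha)$ of $W(\G)$, with coefficients
\[
a(\alpha)_{(i,k),(j,l)}=\nu_i(\alpha_{kl})v_{ij}.
\]
These coefficients generate $\Pol(W(\G))$. In this context we denote the trivial representation of $\G$ by $e$, so that $a(e)=v$, and we keep $\one$ for that of $W(\G)$. Let $n_{\alpha\beta}^\gamma$ be the multiplicity of $\gamma$ in $\alpha\otimes\beta$.

The next theorem is due to Banica and Vergnioux \cite{BV09} for duals of cyclic groups, to Lemeux \cite{Lem14} for all group duals, to Lemeux and Tarrago \cite{LT16} for matrix quantum groups of Kac type, and to Fima and Pittau \cite{FP16} in general.

\begin{thm}\label{fusion}
The irreducible representations of $W(\G)$ can be labelled bijectively as $\omega(x)$, where $x$ runs over the words in the alphabet $\Irr(\G)$, in such a way that
\[
\omega(\emptyset)=\one,\qquad a(\alpha)=\omega(\alpha)\oplus\delta_{\alpha,e}\one,\qquad \overline{\omega(\alpha_1,\dots,\alpha_k)}=\omega(\bar\alpha_k,\dots,\bar\alpha_1),
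\]
and, for all words $x,y$ and letters $\alpha,\beta$,
\begin{equation}\label{rule}
\omega(x,\alpha)\otimes\omega(\beta,y)=\omega(x,\alpha,\beta,y)\oplus\bigoplus_{\gamma}n_{\alpha\beta}^\gamma\,\omega(x,\gamma,y)\oplus\delta_{\beta,\bar\alpha}\,\big(\omega(x)\otimes\omega(y)\big).
\end{equation}
\end{thm}

\section{Encoding a quantum group in a simple one}

\subsection{Normal subgroups of $\G\wr_*S_N^+$}
Here $\G$ is any compact quantum group. We set $s=\omega(e)$, which has dimension $N-1$. Let $D_0$ be the closed set generated by $s$. By (\ref{rule}) it is the infinite set of all $\omega(e,\dots,e)$, and $\Pol(D_0)$ is the algebra generated by the $v_{ij}$.

\begin{lem}\label{prefix}
\
\begin{enumerate}
\item If $y$ is a prefix of $x$, then $\omega(y)\otimes\overline{\omega(y)}\subset\omega(x)\otimes\overline{\omega(x)}$.
\item For every $r\in\Irr(W(\G))\setminus\{\one\}$ we have $s\subset r\otimes\bar r$. Hence $D_0$ is the smallest non-trivial closed set, $W(\G)$ is connected, and $\one$ is its only one-dimensional representation.
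\item $U(W(\G))\simeq U(\G)$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) follows by induction from the last term of (\ref{rule}). The middle term gives $s\subset\omega(\alpha)\otimes\omega(\bar\alpha)$, and together with (1) this proves (2).

Let $d$ be a grading of $W(\G)$. By (\ref{rule}), the map $\alpha\mapsto d(\omega(\alpha))$ is a grading of $\G$, and
\[
d(\omega(\alpha_1,\dots,\alpha_k))=d(\omega(\alpha_1))\cdots d(\omega(\alpha_k)).
\]
Conversely, (\ref{rule}) shows that this formula extends any grading of $\G$ to a grading of $W(\G)$. This gives (3).
\end{proof}

The following statement is the counterpart, for free wreath products, of Chirvasitu's theorems on free fusion semirings and free products \cite{Chi14}. When $\G$ is a group dual the fusion semiring of $W(\G)$ is free, and one is in the setting of that paper.

\begin{prp}\label{normal}
Every proper normal subgroup of $W(\G)$ is central.
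\end{prp}
\begin{proof}
Let $\NN$ be such a subgroup. By Lemmas \ref{basic}(1) and \ref{prefix}(2) we have $s\in\NN^\perp$, so $s|_\NN$ is the sum of $N-1$ trivial representations.

Fix $\alpha\ne e$ and put $k=m_\NN(\omega(\alpha)\otimes\omega(\bar\alpha))\ge1$. Two applications of (\ref{rule}) give
\[
\omega(\alpha)\otimes s\otimes\omega(\bar\alpha)=\omega(\alpha,e,\bar\alpha)\oplus\omega(\alpha,\bar\alpha)\oplus\big(\omega(\alpha)\otimes\omega(\bar\alpha)\big).
\]
The value of $m_\NN$ on the left-hand side is $(N-1)k$. Its value on $\omega(\alpha,\bar\alpha)$ is at most $k$, since $\omega(\alpha,\bar\alpha)\subset\omega(\alpha)\otimes\omega(\bar\alpha)$. Therefore
\[
m_\NN(\omega(\alpha,e,\bar\alpha))\ge(N-3)k>0.
\]
By normality $\omega(\alpha,e,\bar\alpha)\in\NN^\perp$. Lemma \ref{prefix}(1) then shows that all the components of $\omega(\alpha)\otimes\overline{\omega(\alpha)}$ lie in $\NN^\perp$. This is also true for $\alpha=e$. As the $\omega(\alpha)$ generate $\Irr(W(\G))$, Lemma \ref{basic}(2) applies.
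\end{proof}

Combining this with Lemmas \ref{criterion} and \ref{prefix}, we obtain:

\begin{crl}\label{Wsimple}
Let $\G$ be a matrix quantum group. Then $W(\G)$ is simple if and only if $U(\G)$ has no non-trivial torsion-free quotient, and it is absolutely simple if and only if $U(\G)$ is trivial.
\end{crl}

\subsection{Recovering $\G$ from $\G\wr_*S_N^+$}

\begin{prp}\label{recoverW}
If $W(\G)\simeq W(\G')$, then $\G\simeq\G'$.
\end{prp}
\begin{proof}
We describe $\G$ by a procedure which only uses the Hopf $*$-algebra of $W(\G)$.

\underline{Step 1:} The set $D_0$ is intrinsic by Lemma \ref{prefix}(2). So is the subgroup $\LL=W(\G)_{D_0}$. It is obtained by imposing $v_{ij}=\delta_{ij}$, hence $\LL=\G^{*N}$ and $a(\alpha)|_\LL=\bigoplus_{i}\alpha^{(i)}$.

\underline{Step 2:} For $r\in\Irr(W(\G))$ put $c(r)=\dim\End(r|_\LL)=m_\LL(r\otimes\bar r)$. We claim that $c(r)=N$ if and only if $r=\omega(\alpha)$ for a letter $\alpha\ne e$.

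Let $\alpha,\beta\ne e$. By (\ref{rule}),
\[
\omega(\alpha)\otimes s=\omega(\alpha,e)\oplus\omega(\alpha),\qquad \omega(\alpha)\otimes\omega(\beta)=\omega(\alpha,\beta)\oplus\bigoplus_\gamma n_{\alpha\beta}^\gamma\,a(\gamma).
\]
Restricting to $\LL$, we find
\[
\omega(\alpha,e)|_\LL=(N-2)\bigoplus_i\alpha^{(i)},\qquad \omega(\alpha,\beta)|_\LL=\bigoplus_{i\ne j}\alpha^{(i)}\otimes\beta^{(j)}.
\]
With Theorem \ref{free} we get $c(\one)=1$, $c(\omega(\alpha))=N$ and
\[
c(s)=(N-1)^2,\qquad c(\omega(\alpha,e))=N(N-2)^2,\qquad c(\omega(\alpha,\beta))=N(N-1).
\]
The last three numbers are larger than $N$. Any non-empty word which is not of the form $(\alpha)$ has a prefix of the form $(e)$, $(\alpha,e)$ or $(\alpha,\beta)$. So the claim follows from Lemma \ref{prefix}(1).

\underline{Step 3:} Let $X\subset\Irr(\LL)$ be the set of components of the restrictions $r|_\LL$ with $c(r)=N$. By Step 2,
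\[
X=\{\alpha^{(i)}:\alpha\ne e,\ 1\le i\le N\}.
\]
If $X$ is empty, $\G$ is trivial. Otherwise, call $x,y\in X$ related if all the components of $x\otimes y$ belong to $X\cup\{\one\}$. By Theorem \ref{free}, $\alpha^{(i)}$ and $\beta^{(j)}$ are related exactly when $i=j$. For any class $Y$ of this equivalence relation, $\Pol(Y\cup\{\one\})$ is one of the Hopf $*$-algebras $\nu_i(\Pol(\G))\simeq\Pol(\G)$.
\end{proof}

\subsection{Removing the centre}
By Corollary \ref{Wsimple}, what remains to be done is to encode a quantum group in one with trivial chain group.

Let $\HH$ be a compact quantum group. Let $A$ be the abelianization of $U(\HH)$, written additively, and let $x\mapsto|x|\in A$ be the corresponding grading. It is surjective, and every grading by an abelian group factors through it. The irreducible representations of the direct product $\HH^3$, given by $\Pol(\HH)^{\otimes3}$, are the triples $(x,y,z)$ of elements of $\Irr(\HH)$. Tensor products and conjugates are computed coordinatewise.

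\begin{nota}
We denote by $T(\HH)$ the compact quantum group with Hopf $*$-algebra $\Pol(E)$, where $E$ is the closed set
\[
E=\{(x,y,z)\in\Irr(\HH^3):|x|+|y|+|z|=0\}.
\]
The symmetric group $S_3$ acts on $\Pol(E)$ and on $E$ by permuting the coordinates.
\end{nota}

For $\HH=\widehat\Gamma$, the set $E$ is the kernel of the sum map from $\Gamma^3$ to the abelianization of $\Gamma$, a group of Stallings--Bieri type. The next lemma extends the usual description of generators of such kernels.

\begin{lem}\label{gen}
\
\begin{enumerate}
\item If $F$ generates $\Irr(\HH)$, then the $S_3$-orbits of the triples $(x,\bar x,\one)$, $x\in F$, generate $E$.
\item Every $S_3$-invariant grading of $T(\HH)$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $D\subset E$ be the closed set generated by these orbits. It is $S_3$-invariant. The set of all $x$ such that $(x,\bar x,\one)\in D$ contains $F$ and $\one$, and it is stable under conjugation. It is closed, because $z\subset x\otimes y$ implies
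\[
(z,\bar z,\one)\subset(x,\one,\bar x)\otimes(y,\bar y,\one)\otimes(\one,\bar x,x).
\]
So it is the whole of $\Irr(\HH)$.

Write $x\approx y$ if $(x,\bar y,\one)\in D$. We have just seen that this relation is reflexive. It is symmetric, as one sees by conjugating and exchanging the first two coordinates. It is transitive, because
\begin{equation}\label{trans}
(x,\one,\bar z)\subset(x,\bar y,\one)\otimes(\one,y,\bar z).
\end{equation}
Suppose now that $x\approx x'$, $y\approx y'$, $z\subset x\otimes y$ and $z'\subset y'\otimes x'$. Then
\[
(z,\overline{z'},\one)\subset(x,\overline{x'},\one)\otimes(y,\overline{y'},\one),
\]
so $z\approx z'$. It follows that the class $[z]$ of a component of $x\otimes y$ only depends on $[x]$ and $[y]$, and that it is symmetric in them. The resulting law on $\Irr(\HH)/\!\approx$ is associative, since the tensor product is. It has $[\one]$ as unit and $[\bar x]$ as inverse of $[x]$. Thus $x\mapsto[x]$ is a grading by an abelian group, and consequently
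\[
|x|=|y|\ \Longrightarrow\ x\approx y.
\]

Finally let $(x,y,z)\in E$, and choose an irreducible $w\subset y\otimes z$. Then $|x|=|\bar w|$, so $(x,w,\one)\in D$. By Frobenius reciprocity $y\subset w\otimes\bar z$. Hence $(x,y,z)\subset(x,w,\one)\otimes(\one,\bar z,z)$ belongs to $D$.

(2) Let $d$ be an invariant grading and $g=d(x,\bar x,\one)$. Taking $x=y=z$ in (\ref{trans}) gives $g=g^2$. So $d$ is trivial on the orbits of all the triples $(x,\bar x,\one)$, and these generate $E$ by (1).
\end{proof}

\begin{nota}
We denote by $K(\HH)$ the semidirect product $T(\HH)\rtimes S_3$. Its $*$-algebra is the tensor product $\Pol(E)\otimes C(S_3)$, and
\begin{gather*}
\Delta(p\otimes\delta_\sigma)=\sum_{\rho\tau=\sigma}(p_{(1)}\otimes\delta_\rho)\otimes(\rho^{-1}(p_{(2)})\otimes\delta_\tau),\\
\kappa(p\otimes\delta_\sigma)=\sigma^{-1}(\kappa(p))\otimes\delta_{\sigma^{-1}}.
\end{gather*}
\end{nota}

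Let us abbreviate $T=T(\HH)$ and $K=K(\HH)$. Evaluation at the identity $1\in S_3$ makes $T$ a subgroup of $K$, and the Hopf subalgebra $1\otimes C(S_3)$ makes $\Irr(S_3)$ a closed subset of $\Irr(K)$. A unitary representation $u$ of $T$ induces a unitary representation $I(u)$ of $K$, with coefficients
\[
I(u)_{(\rho,k),(\tau,l)}=\rho^{-1}(u_{kl})\otimes\delta_{\rho^{-1}\tau}\qquad(\rho,\tau\in S_3).
\]
These coefficients span $\Pol(E)\otimes C(S_3)$. So $K$ is indeed a compact quantum group, and each of its irreducible representations is contained in some $I(x)$ with $x\in E$. Note that $I(\one)$ is the regular representation of $S_3$, and that $K$ is of Kac type when $\HH$ is.

We need the usual rules of Clifford theory, for $x,y\in E$ and any representation $r$ of $K$:
\begin{gather}
I(x)|_T=\bigoplus_\sigma\sigma x,\qquad I(\sigma x)=I(x),\qquad I(x)\otimes I(y)=\bigoplus_\sigma I(x\otimes\sigma y),\label{cliff1}\\
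r\otimes I(\one)=I(r|_T).\label{cliff2}
\end{gather}
The rules (\ref{cliff1}) follow from the formula $\chi(I(u))=\sum_\sigma\sigma(\chi(u))\otimes\delta_1$. So does (\ref{cliff2}), once we know that $\chi(r|_T)$ is $S_3$-invariant. To check this, apply $(\epsilon\otimes\ev_\sigma)\otimes(\id\otimes\ev_{\sigma^{-1}})$ to the identity $\Delta(\chi(r))=\Delta^{\mathrm{op}}(\chi(r))$. The result is $\sigma^{-1}(\chi(r|_T))=\chi(r|_T)$.

\begin{prp}\label{K}
Let $\HH$ be a compact quantum group.
\begin{enumerate}
\item If $\HH$ is a matrix quantum group, so is $K(\HH)$.
\item The group $U(K(\HH))$ is trivial.
\item If $\HH$ and $\HH'$ are connected and $K(\HH)\simeq K(\HH')$, then $T(\HH)\simeq T(\HH')$.
\end{enumerate}
\end{prp}
\begin{proof}
(1) The algebra $\Pol(E)$ is finitely generated by Lemma \ref{gen}(1), hence so is $\Pol(E)\otimes C(S_3)$.

(2) Let $d$ be a grading of $K$. It is trivial on $\Irr(S_3)$, because the square of the two-dimensional irreducible representation of $S_3$ contains all three irreducible ones.

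Let $x\in E$ and let $r\subset I(x)$ be irreducible. By (\ref{cliff1}), $I(r|_T)$ is a non-zero multiple of $I(x)$. By (\ref{cliff2}), every component of $I(x)$ is then contained in $r\otimes I(\one)$, and so has degree $d(r)$. Call this common degree $d_0(x)$. By (\ref{cliff1}), $d_0$ is an $S_3$-invariant grading of $T$. It is trivial by Lemma \ref{gen}(2), and so is $d$.

(3) Let $D\subset\Irr(K)$ be finite and closed. The components of the restrictions $r|_T$, $r\in D$, form a finite closed subset of $E$. Its three coordinate projections are finite closed subsets of $\Irr(\HH)$, hence trivial. Thus $r|_T$ is a multiple of $\one$ for all $r\in D$. By (\ref{cliff2}), $r\subset r\otimes I(\one)$ is contained in a multiple of $I(\one)$.

This shows that $\Irr(S_3)$ is the largest finite closed subset of $\Irr(K)$. The subgroup $K_{\Irr(S_3)}$ is therefore intrinsic. It is obtained by killing the $\delta_\sigma$ with $\sigma\ne1$, so it is equal to $T$.
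\end{proof}

To go back from $T(\HH)$ to $\HH$, we must be able to recognize the three coordinates. This is possible when $\HH$ is itself a free wreath product.

\begin{prp}\label{recoverT}
\
\begin{enumerate}
\item Let $E_i\subset E$ be the closed set of triples whose $i$-th coordinate is $\one$. Then the subgroup $T(\HH)_{E_i}$ is isomorphic to $\HH$.
\item If $T(W(\G))\simeq T(W(\G'))$, then $W(\G)\simeq W(\G')$.
\end{enumerate}
\end{prp}
\begin{proof}
(1) We may take $i=1$. The algebras $P=\Pol(\HH)$ and $Q=P\otimes P$ are graded by $A$, the latter by total degree, and
\[
\Pol(E)=\bigoplus_{a\in A}P_a\otimes Q_{-a},\qquad\Pol(E_1)=1\otimes Q_0.
\]
Every $a\in A$ is the degree of a representation, so $\epsilon$ does not vanish on any $Q_a$. Hence the Hopf $*$-morphism $\pi=\id\otimes\epsilon:\Pol(E)\to P$ is surjective, with kernel $\bigoplus_aP_a\otimes(Q_{-a}\cap\ker\epsilon)$. This kernel contains the ideal $J$ generated by $1\otimes(Q_0\cap\ker\epsilon)$.

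Conversely, let $p\in P_a$ and $q\in Q_{-a}\cap\ker\epsilon$. Choose a unitary irreducible representation $u$ of $\HH^2$ of total degree $-a$. Then $u_{1j}^*q\in Q_0\cap\ker\epsilon$, and
\[
p\otimes q=\sum_j(p\otimes u_{1j})(1\otimes u_{1j}^*q)\in J.
\]
So $\ker\pi=J$, as required.

(2) Let $\HH=W(\G)$. The elements of $D_0$ have degree $0$, since $s\subset s\otimes s$. Placing them in the $i$-th coordinate thus gives a closed subset $D_0^{(i)}$ of $E$. Suppose that a closed set $D\subset E$ contains a triple $t$ whose $i$-th coordinate is non-trivial. By Lemma \ref{prefix}(2), $t\otimes\bar t$ contains the triple with $s$ in position $i$ and $\one$ elsewhere. So $D\supset D_0^{(i)}$.

Consequently $D_0^{(1)},D_0^{(2)},D_0^{(3)}$ are the minimal non-trivial closed subsets of $E$, and $E_i$ is the largest closed subset which does not contain $D_0^{(i)}$. An isomorphism $T(W(\G))\simeq T(W(\G'))$ therefore sends $E_1$ onto one of the corresponding sets $E_i'$, and we conclude by (1).
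\end{proof}

\subsection{The quantum groups $\Sigma(\G)$}
We can now prove our main result.

\begin{thm}\label{main}
For a compact matrix quantum group $\G$, let
\[
\Sigma(\G)=W(K(W(\G)))=\big(T(\G\wr_*S_N^+)\rtimes S_3\big)\wr_*S_N^+.
\]
\begin{enumerate}
\item $\Sigma(\G)$ is an absolutely simple compact quantum group.
\item $\Sigma(\G)\simeq\Sigma(\G')$ if and only if $\G\simeq\G'$.
\item $\G$ is a subgroup of $\Sigma(\G)$. If $\G$ is of Kac type, so is $\Sigma(\G)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Proposition \ref{K}, $K(W(\G))$ is a matrix quantum group with trivial chain group. So Corollary \ref{Wsimple} applies.

(2) The construction involves no choice, which gives one implication. Assume that $\Sigma(\G)\simeq\Sigma(\G')$. Proposition \ref{recoverW} gives $K(W(\G))\simeq K(W(\G'))$. Free wreath products are connected, so $T(W(\G))\simeq T(W(\G'))$ by Proposition \ref{K}(3). Then $W(\G)\simeq W(\G')$ by Proposition \ref{recoverT}(2), and Proposition \ref{recoverW} again gives $\G\simeq\G'$.

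(3) With Proposition \ref{recoverT}(1) we have a chain of subgroups
\[
\G\subset W(\G)\subset T(W(\G))\subset K(W(\G))\subset\Sigma(\G).
\]
We have already noted that $W$ and $K$ preserve the Kac property.
\end{proof}

\section{Coamenable simple quantum groups}

In this section $\Gamma$ is a non-trivial finitely generated group with neutral element $e$. We replace the free wreath product by an ordinary one, and we remove its one-dimensional representations by a parity condition. Subalgebras of crossed products defined by a grading condition already occur in the work of Bichon and Dubois-Violette \cite{BDV13}, and in the graded twists of Bichon, Neshveyev and Yamashita \cite{BNY16}.

\subsection{The quantum groups $\A(\Gamma)$}
The irreducible representations $u^n$ of the compact group $SU(2)^\Gamma$ are indexed by the finitely supported functions $n:\Gamma\to\Z_{\ge0}$. Here $u^n$ is the exterior tensor product, over $t\in\Gamma$, of the irreducible representations of $SU(2)$ of dimension $n(t)+1$. The group $\Gamma$ acts by shifting the coordinates, and it sends $u^n$ to $u^{gn}$, where $(gn)(t)=n(g^{-1}t)$.

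Consider the crossed product $\Pol(SU(2)^\Gamma)\rtimes\Gamma$, with the canonical unitaries $\lambda_g$ declared group-like. By \cite{Wan95b} it defines a compact quantum group, clearly of Kac type. Its Haar state is $p\lambda_g\mapsto\delta_{g,e}\int p$, and its irreducible representations are the matrices $r(n,g)=(u^n_{ij}\lambda_g)$. One has $\overline{r(n,g)}=r(g^{-1}n,g^{-1})$ and
\begin{equation}\label{crossed}
r(n,g)\otimes r(m,h)=\bigoplus_{u^k\subset u^n\otimes u^{gm}}r(k,gh).
\end{equation}

\begin{defi}
For $g\in\Gamma$ let
\[
B_g=\{r(n,g): n\equiv\delta_e+\delta_g\pmod 2\},\qquad B=\bigcup_{g\in\Gamma}B_g.
\]
We denote by $\A(\Gamma)$ the compact quantum group with Hopf $*$-algebra $\Pol(B)$.
\end{defi}

The set $B$ is indeed closed. It contains $\one$ and is stable under conjugation. Moreover $k\equiv n+gm\pmod 2$ in (\ref{crossed}), and $(\delta_e+\delta_g)+(\delta_g+\delta_{gh})\equiv\delta_e+\delta_{gh}$.

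We will use the elements $b_g=r(\delta_e+\delta_g,g)\in B_g$ and $w_t^j=r(2j\delta_t,e)\in B_e$, and we write $w_t=w_t^1$. The set $B_e=\Irr(SO(3)^\Gamma)$ is generated by the $w_t$, $t\in\Gamma$. Two observations will be needed:
\begin{enumerate}
\item[(a)] If $x=r(n,g)\in B$, then $x\otimes\bar x=u^n\otimes u^n$. Its components lie in $B_e$, and they include $w_t$ whenever $n(t)\ne0$.
\item[(b)] If $x,y\in B_g$, then $y\subset z\otimes x$ for some $z\in B_e$. By Frobenius reciprocity, any component $z$ of $y\otimes\bar x$ will do.
\end{enumerate}

\begin{lem}\label{Abasic}
$\A(\Gamma)$ is a connected matrix quantum group, $\one$ is its only one-dimensional representation, and $U(\A(\Gamma))\simeq\Gamma$.
\end{lem}
\begin{proof}
If $r(0,g)\in B$, then $g=e$. So every $x=r(n,g)\ne\one$ in $B$ has $n\ne0$. Its dimension is larger than $1$, and by (a) the closed set that it generates contains some $w_t$, hence all the $w_t^j$, $j\ge0$. This proves connectedness.

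Let $D$ be the closed set generated by the $b_g$, for $g$ in a finite generating subset of $\Gamma$. By (\ref{crossed}), $D$ meets every $B_g$. If $g\ne e$ and $r(n,g)\in B_g$, then $n(e)$ and $n(g)$ are odd. So (a) shows that $D$ contains all the $w_t$. Hence $D\supset B_e$, and $D=B$ by (b).

The map $r(n,g)\mapsto g$ is a surjective grading. Any grading is trivial on $B_e$, because $w_t\subset w_t\otimes w_t$. By (b) it is then constant on each $B_g$. So the grading by $\Gamma$ is universal.
\end{proof}

\subsection{Normal subgroups and simplicity of $\A(\Gamma)$}

\begin{prp}\label{Anormal}
Every proper normal subgroup of $\A(\Gamma)$ is central.
\end{prp}
\begin{proof}
Let $\NN$ be such a subgroup. By Lemma \ref{basic}(1) and (a), there is $t\in\Gamma$ such that $w_t^j\in\NN^\perp$ for all $j$. Fix $g\in\Gamma$. By (\ref{crossed}) we have $w_{gt}^j\otimes b_g=b_g\otimes w_t^j$. Therefore
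\[
w_{gt}^j|_\NN\subset(w_{gt}^j\otimes b_g\otimes\overline{b_g})|_\NN=(b_g\otimes w_t^j\otimes\overline{b_g})|_\NN=(2j+1)\,(b_g\otimes\overline{b_g})|_\NN.
\]
So the components of all the restrictions $w_{gt}^j|_\NN$, $j\ge0$, belong to one finite subset of $\Irr(\NN)$.

We can thus find $j<k$ such that $w_{gt}^j|_\NN$ and $w_{gt}^k|_\NN$ have a common component. These representations being self-conjugate, we get $m_\NN(w_{gt}^j\otimes w_{gt}^k)>0$. This tensor product is the sum of the $w_{gt}^l$ with $k-j\le l\le k+j$. By normality $w_{gt}^l\in\NN^\perp$ for some $l\ge1$, and then $w_{gt}\in\NN^\perp$ by (a).

Since $g$ was arbitrary, $B_e\subset\NN^\perp$. We conclude by (a) and Lemma \ref{basic}(2).
\end{proof}

\begin{thm}\label{coam}
Let $\Gamma,\Gamma'$ be non-trivial finitely generated groups.
\begin{enumerate}
\item $\A(\Gamma)$ is simple if and only if $\Gamma$ has no non-trivial torsion-free quotient.
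\item $\A(\Gamma)$ is of Kac type and is not almost classical. It is coamenable if $\Gamma$ is amenable.
\item $\A(\Gamma)$ and $\A(\Gamma')$ have isomorphic fusion rules if and only if $\Gamma\simeq\Gamma'$, in which case they are isomorphic.
\end{enumerate}
\end{thm}
\begin{proof}
Assertion (1) follows from Lemma \ref{criterion}, Lemma \ref{Abasic} and Proposition \ref{Anormal}. Assertion (3) holds because the chain group only depends on the fusion rules.

The Kac property is inherited from the crossed product. For $g\ne e$, the representation $r(\delta_e+3\delta_g,g)$ occurs in $b_g\otimes w_e$ but not in $w_e\otimes b_g$. So the fusion rules are not commutative. Finally, the reduced $C^*$-algebra of $\A(\Gamma)$ is the closure of $\Pol(B)$ in $C(SU(2)^\Gamma)\rtimes_r\Gamma$, on which the Haar state is faithful. When $\Gamma$ is amenable this is also the full crossed product, so the counit is bounded on it.
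\end{proof}

Grigorchuk constructed in \cite{Gri84} continuum many pairwise non-isomorphic finitely generated torsion groups of subexponential growth. They are amenable, so we obtain:

\begin{crl}
There are continuum many coamenable simple compact quantum groups of Kac type with pairwise non-isomorphic fusion rules.
\end{crl}

\section{Applications to the classification problem}

\subsection{Borel invariants}
A compact matrix quantum group, together with a unitary representation $u$ of dimension $n$ whose coefficients generate its $*$-algebra, is determined by its \emph{moments}. These are the values of the Haar state on the countable set $M_n$ of monomials in the $u_{ij}$ and $u_{ij}^*$. We therefore view such pairs as points of the standard Borel space $\mathcal M=\bigsqcup_n\C^{M_n}$. Likewise, a group with $m$ chosen generators is a normal subgroup $R$ of the free group $F_m$, and these \emph{marked groups} form a closed subset of $\{0,1\}^{F_m}$.

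A \emph{Borel reduction} between equivalence relations is a Borel map $f$ such that $x$ and $y$ are equivalent if and only if $f(x)$ and $f(y)$ are. A relation is \emph{smooth} if it has a Borel reduction to the equality of real numbers. Any classification by finitely or countably many explicit numerical parameters, such as a root datum and a deformation parameter, gives a smooth relation. We use two results from group theory.

\begin{thm}\label{groups}
\
\begin{enumerate}
\item (\cite{TV99}) Every countable Borel equivalence relation is Borel reducible to the isomorphism of finitely generated marked groups.
\item (\cite{Tho13}, building on \cite{JM13}) The isomorphism of infinite finitely generated simple amenable marked groups is not smooth.
\end{enumerate}
\end{thm}

\begin{thm}
Every countable Borel equivalence relation is Borel reducible to the isomorphism of absolutely simple compact quantum groups of Kac type.
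\end{thm}
\begin{proof}
For $R\lhd F_m$ put $\HH_R=W(\widehat{F_m/R})$ and $\Sigma_R=\Sigma(\widehat{F_m/R})$. We write $\HH_0$ and $\Sigma_0$ when $R$ is trivial. By Theorems \ref{main} and \ref{groups}(1), it is enough to choose generating representations of the $\Sigma_R$ whose moments are Borel functions of $R$.

The canonical surjection $\Pol(\HH_0)\to\Pol(\HH_R)$ sends $a(g)$ to $a(gR)$. It is thus compatible with the gradings by the abelianizations of $F_m$ and $F_m/R$, and its third tensor power maps $\Pol(T(\HH_0))$ into $\Pol(T(\HH_R))$. This map is $S_3$-equivariant, and it is onto by Lemma \ref{gen}(1) applied to the words of length one. It therefore induces a surjection $\Pol(\Sigma_0)\to\Pol(\Sigma_R)$, whose kernel we call $J_R$. We fix a generating representation $u$ of $\Sigma_0$, and equip $\Sigma_R$ with the restriction of $u$.

Let $R_k$ be the normal closure of the set of elements of $R$ of length at most $k$. We claim that $J_R$ is the increasing union of the $J_{R_k}$. The analogous statement holds for the kernels of $\C F_m\to\C[F_m/R]$. It is preserved by $W$, since the new kernel is generated by the images of the old one under the $\nu_i$. It is also preserved by tensor powers, by restriction to a subalgebra, and by tensoring with $C(S_3)$. This proves the claim.

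Let $r$ be a tensor product of copies of $u$ and $\bar u=(u_{ij}^*)$. It is unitary by the Kac property. The corresponding moments of $\Sigma_R$ are the entries of the orthogonal projection onto the space of vectors fixed by $r|_{\Sigma_R}$. A vector $\xi$ is fixed if and only if the finitely many elements $\sum_jr_{ij}\xi_j-\xi_i1$ lie in $J_R$. So this finite-dimensional space is the increasing union of the fixed spaces for the $\Sigma_{R_k}$, and it coincides with them for large $k$. Since $R\mapsto R_k$ is locally constant, each moment is a pointwise limit of continuous functions of $R$, hence a Borel function.
\end{proof}

\begin{thm}
On the class of coamenable simple compact quantum groups of Kac type, none of the following relations is smooth: isomorphism, monoidal equivalence, isomorphism of the fusion rules.
\end{thm}
\begin{proof}
Let $\Gamma$ be an infinite finitely generated simple amenable group. Put $\Lambda=(\Gamma\times\Gamma)\rtimes\Z/2\Z$, where $\Z/2\Z$ exchanges the factors, and mark $\Lambda$ by the generators of the first factor and the flip. This group is amenable and depends continuously on $\Gamma$.

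In a torsion-free quotient of $\Lambda$ the flip becomes trivial. The two commuting copies of $\Gamma$ then have the same image, which is abelian, hence trivial. So $\A(\Lambda)$ is simple and coamenable by Theorem \ref{coam}. Moreover $\Lambda$ determines $\Gamma$: its commutator subgroup is $\Gamma\times\Gamma$, whose minimal normal subgroups are the two factors. By Theorem \ref{coam}(3), each of the three relations holds between $\A(\Lambda)$ and $\A(\Lambda')$ if and only if $\Gamma\simeq\Gamma'$.

Equip $\A(\Lambda)$ with the direct sum of the four-dimensional representations $(u^{\delta_e}\otimes u^{\delta_g})\lambda_g$, where $g$ runs over the generators of $\Lambda$. It is generating by the proof of Lemma \ref{Abasic}. The formula for the Haar state shows that a moment of degree $k$ only depends on which words of length at most $k$ are trivial in $\Lambda$. So $\Gamma\mapsto\A(\Lambda)\in\mathcal M$ is continuous, and Theorem \ref{groups}(2) gives the result.
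\end{proof}

\subsection{The isomorphism problem}
By a \emph{finite presentation} of a compact quantum group we mean a finite presentation of its $*$-algebra, together with the values of the coproduct on the generators, all with rational coefficients.

\begin{thm}
There is no algorithm which, given a finite presentation of an absolutely simple compact quantum group of Kac type, decides whether it is isomorphic to $S_3\wr_*S_N^+$.
\end{thm}
\begin{proof}
By the Adian--Rabin theorem \cite{Rab58}, it is undecidable whether a finitely presented group $\Gamma$ is trivial. Since the abelianization is computable, this remains true for perfect groups.

If $\Gamma$ is perfect, then $T(\widehat\Gamma)=\widehat{\Gamma^3}$ and $\Pol(K(\widehat\Gamma))=\C[\Gamma^3]\otimes C(S_3)$. The definitions then turn a finite presentation of $\Gamma$ effectively into one of $W(K(\widehat\Gamma))$. This quantum group is of Kac type, and it is absolutely simple by Proposition \ref{K} and Corollary \ref{Wsimple}. By Proposition \ref{recoverW}, it is isomorphic to $W(S_3)$ if and only if $K(\widehat\Gamma)\simeq S_3$, that is, if and only if $\Gamma$ is trivial.
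\end{proof}

\begin{thebibliography}{Wan95b}

\bibitem[BDV13]{BDV13} J. Bichon and M. Dubois-Violette, \emph{Half-commutative orthogonal Hopf algebras}, Pacific J. Math. 263 (2013).

\bibitem[Bic04]{Bic04} J. Bichon, \emph{Free wreath product by the quantum permutation group}, Algebr. Represent. Theory 7 (2004).

\bibitem[BNY16]{BNY16} J. Bichon, S. Neshveyev and M. Yamashita, \emph{Graded twisting of categories and quantum groups by group actions}, Ann. Inst. Fourier 66 (2016).

\bibitem[BV09]{BV09} T. Banica and R. Vergnioux, \emph{Fusion rules for quantum reflection groups}, J. Noncommut. Geom. 3 (2009).

\bibitem[Chi12]{Chi12} A. Chirvasitu, \emph{Free unitary groups are (almost) simple}, J. Math. Phys. 53 (2012).

\bibitem[Chi14]{Chi14} A. Chirvasitu, \emph{Centers, cocenters and simple quantum groups}, J. Pure Appl. Algebra 218 (2014).

\bibitem[FP16]{FP16} P. Fima and L. Pittau, \emph{The free wreath product of a compact quantum group by a quantum automorphism group}, J. Funct. Anal. 271 (2016).

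\bibitem[Gri84]{Gri84} R. I. Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984).

\bibitem[JM13]{JM13} K. Juschenko and N. Monod, \emph{Cantor systems, piecewise translations and simple amenable groups}, Ann. of Math. 178 (2013).

\bibitem[Lem14]{Lem14} F. Lemeux, \emph{The fusion rules of some free wreath product quantum groups and applications}, J. Funct. Anal. 267 (2014).

\bibitem[LT16]{LT16} F. Lemeux and P. Tarrago, \emph{Free wreath product quantum groups: the monoidal category, approximation properties and free probability}, J. Funct. Anal. 270 (2016).

\bibitem[M\"ug04]{Mug04} M. M\"uger, \emph{On the center of a compact group}, Int. Math. Res. Not. (2004).

\bibitem[NT13]{NT13} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, 2013.

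\bibitem[Rab58]{Rab58} M. O. Rabin, \emph{Recursive unsolvability of group theoretic problems}, Ann. of Math. 67 (1958).

\bibitem[Tho13]{Tho13} S. Thomas, \emph{Topological full groups of minimal subshifts and just-infinite groups}, Proceedings of the 12th Asian Logic Conference, World Scientific, 2013.

\bibitem[TV99]{TV99} S. Thomas and B. Velickovic, \emph{On the complexity of the isomorphism relation for finitely generated groups}, J. Algebra 217 (1999).

\bibitem[Wan95a]{Wan95a} S. Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. 167 (1995).

\bibitem[Wan95b]{Wan95b} S. Wang, \emph{Tensor products and crossed products of compact quantum groups}, Proc. London Math. Soc. 71 (1995).

\bibitem[Wan09]{Wan09} S. Wang, \emph{Simple compact quantum groups I}, J. Funct. Anal. 256 (2009).

\bibitem[Wan12]{Wan12} S. Wang, \emph{On the problem of classifying simple compact quantum groups}, Banach Center Publ. 98 (2012).

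\bibitem[Wor87]{Wor87} S. L. Woronowicz, \emph{Compact matrix pseudogroups}, Comm. Math. Phys. 111 (1987).

\end{thebibliography}

\end{document}
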